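\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Heis{\mathsf{Heis}}
\def\Aut{\mathsf{Aut}}
\def\Ad{\mathsf{Ad}}
\def\Orth{\mathsf{O}}
\def\SO{\mathsf{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{{\sc Fact}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}

\begin{document}

\title[Standardness of compact plane waves]{Standardness and semi-standardness of compact plane waves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanounah, Kath, Mehidi and Zeghib proved that every compact quotient of a homogeneous plane wave is standard or semi-standard. We give a short proof of their theorem, including the structure of the hulls and their transitivity. It rests on a sequence of iterated commutators and on the fixed point of an affine map. Beyond basic Lie theory, it quotes only the existence of the Malcev closure. The theorems on the fundamental group and on the equicontinuity of the parallel flow follow directly.
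\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about discrete groups $\Gamma\subset G$ acting properly and cocompactly on a homogeneous space $X=G/I$ with non-compact isotropy. Such a group is much easier to understand once it is known to be a lattice in a connected subgroup of $G$. When $X$ is a homogeneous plane wave, Hanounah, Kath, Mehidi and Zeghib \cite{HKMZ} showed that this is always the case, up to finite index and a possible cyclic extension. Our purpose is to give a simpler proof of their result.

\begin{conv}
``Virtually'' means after passing to a subgroup of finite index. The identity component of a Lie group $S$ is $S^\circ$, and $[g,h]=ghg^{-1}h^{-1}$. Connected subgroups are understood to be Lie subgroups.
\end{conv}

\subsection{Flat case}
The model is Bieberbach's theorem: a crystallographic group is virtually a lattice of translations. It has a classical elementary proof, going back to Bieberbach and Frobenius \cite{Fr}; see also \cite{Ol}. If two motions have small rotational parts, then their iterated commutators tend to the identity. In a discrete group they must reach it, and linear algebra does the rest. We will see that this argument survives for plane waves, although the linear parts are then neither bounded nor semisimple.

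\subsection{Homogeneous plane waves}\label{ss:waves}
Let $A=A^+\oplus A^-=\R^n\oplus\R^n$ carry the standard symplectic form $\omega$, for which $A^\pm$ are Lagrangian. The Heisenberg group is $\Heis=\R\times A$, with the product
\[
(z,a)(z',a')=(z+z'+\tfrac12\omega(a,a'),\,a+a').
\]
Its center is $Z=\R\times\{0\}$, and we view $A^\pm$ as subgroups. Let $K\subset\SO(n)$ be closed. Let $\rho:\R\times K\to\Aut(\Heis)$ be a continuous homomorphism under which $K$ fixes $Z$ and acts in the standard way on $A^+$ and on $A^-$. Put
\[
G_\rho=(\R\times K)\ltimes_\rho\Heis,\qquad I=K\ltimes A^+,\qquad X_\rho=G_\rho/I.
\]
Every simply connected non-flat homogeneous plane wave is of this form, with $G_\rho$ of finite index in its isometry group (see \cite[Section 3]{HKMZ}). We impose no further condition on $\rho$.

The projection $p:G_\rho\to\R$ induces a map $p:X_\rho\to\R$. Its fibers are the $\Heis$-orbits, and we call them the \emph{leaves}. A discrete subgroup $\Gamma$ is \emph{straight} if $p(\Gamma)$ is discrete, and \emph{non-straight} if $p(\Gamma)$ is dense.

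\subsection{Standardness and semi-standardness of compact quotients}
We use the terminology of \cite[Section 5]{HKMZ}.

\begin{definition}
Let $\Gamma\subset G$ be discrete. A \emph{syndetic hull} of $\Gamma$ is a closed connected subgroup in which $\Gamma$ is a uniform lattice. Suppose that $\Gamma$ acts properly and cocompactly on $X=G/I$.
\begin{itemize}
\item The quotient $\Gamma\backslash X$ is \emph{standard} if $\Gamma$ virtually lies in a connected subgroup acting properly on $X$.
\item It is \emph{semi-standard} if, for some normal Lie subgroup $G_0\supset I$, the image of $\Gamma$ in $G/G_0$ is a lattice and $(\Gamma\cap G_0)\backslash G_0/I$ is standard.
\end{itemize}
\end{definition}

The following is the main theorem of \cite{HKMZ}, their Theorem 1.9, together with the details given in their Theorems 5.11 and 5.12.

\begin{theorem}\label{main}
Let $\Gamma\subset G_\rho$ be a discrete subgroup acting properly and cocompactly on $X_\rho$. There are a finite index subgroup $\Gamma'\subset\Gamma$ and a connected subgroup $N_0\subset\Heis$, which contains $Z$ and acts simply transitively on every leaf, with the following properties.
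\begin{enumerate}
\item {\sc Non-straight case.} The quotient is standard. The group $\Gamma'$ has a nilpotent syndetic hull $N=\R\ltimes N_0$, which acts simply transitively on $X_\rho$ and meets $K\ltimes\Heis$ in $N_0$.
\item {\sc Straight case.} The quotient is semi-standard, and $\Gamma'=\langle\hat\gamma\rangle\ltimes\Gamma_0$. Here $\Gamma_0$ is a uniform lattice in $N_0$, the element $\hat\gamma$ normalizes $N_0$, and $p(\hat\gamma)\neq0$.
\item {\sc Standard straight case.} If the quotient in $(2)$ is standard, then, after $\hat\gamma$ is replaced by a power, $\Gamma'$ has a syndetic hull $\R\ltimes N_0$ acting simply transitively on $X_\rho$.
\end{enumerate}
\end{theorem}

Non-standard quotients do occur \cite[Example 6.3]{HKMZ}.

\subsection{Fundamental group and parallel flow}
Items (1) and (2) contain the first of the next two statements, which are Theorems 1.8 and 1.11 of \cite{HKMZ}. The second is deduced in Section \ref{s:equi}.

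\begin{cor}
A group $\Gamma$ as in Theorem \ref{main} is virtually nilpotent, or virtually $\Z\ltimes\Gamma_0$ with $\Gamma_0$ discrete in $\Heis$.
\end{cor}

\begin{cor}\label{equi}
On a compact locally homogeneous plane wave, the flow of the parallel lightlike vector field is equicontinuous, that is, it preserves a Riemannian metric.
\end{cor}

\subsection{Earlier proofs and the present one}
Kath and Olbrich \cite[Section 3]{KO}, extending a theorem of Auslander, described the discrete subgroups of $(\R\times K)\ltimes H$ for $H$ simply connected nilpotent, when $\R\times K$ acts by semisimple automorphisms. This covers Cahen--Wallach spaces.

The proof in \cite{HKMZ} for general $\rho$ runs as follows. Discrete subgroups of connected amenable Lie groups are virtually polycyclic, hence finitely generated. A dilation of $\Heis$ moves suitable generators into a Zassenhaus neighborhood, and Thurston's strong form of the Zassenhaus lemma \cite[Theorem 4.1.7]{Th} provides a nilpotent hull. In the straight case, the $K$-part is removed by Selberg's lemma and the Fried--Goldman--Hirsch theorem on nilpotent affine holonomy \cite{FGH}, and one takes a Malcev closure. In the non-straight case it is removed by a separate study of the hull. Transitivity comes from a homotopy exact sequence.

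Related hulls appear in Mehidi's work on conformal quotients \cite[Lemma 3.8]{Me}. Diaf, Galiay and Hanounah \cite[Theorem C]{DGH}, generalizing Carri\`ere and Dal'bo \cite{CD}, construct nilpotent hulls in semidirect products $R\ltimes H$ where $R$ is linear and commutes with a homothety of $H$. Their theorem concerns the existence of the hull, not its $K$-part or its transitivity.

Of these tools we keep only the Malcev closure. Let $S$ be the closure of the image of $\Gamma$ in $\R\times K$. We choose a \emph{smallest} connected subgroup $U\subset\Heis$ such that a conjugate of $\Gamma$ lies in $S\ltimes U$. It plays the role of a minimal invariant affine subspace in the Euclidean theory. If an element of $\Gamma$ with small image in $S$ did not act unipotently on $U$, the commutator argument would give a fixed point of $\Gamma$ in a quotient of $U$, and hence a smaller $U$. Unipotence then serves twice. It makes $S^\circ\ltimes U$ nilpotent. It also makes $S^\circ\cap K$ centralize $\Gamma$, which removes the $K$-part in the straight and non-straight cases at once.

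Lemma \ref{frob} and the choice of generators in Section \ref{s:discrete} are classical \cite{Fr,Ol}. From \cite{HKMZ} we take the restriction to a leaf and the dimension bound in Proposition \ref{trans}, and the final averaging in Section \ref{s:equi}. The proof of item (3) is a shortened form of that of their Proposition 5.13, which is modeled on \cite{KO}.

\subsection*{Organization of the article}
Section \ref{s:prelim} recalls some facts on nilpotent groups. Section \ref{s:discrete} contains the commutator argument, and Section \ref{s:standard} proves Theorem \ref{main}. Sections \ref{s:equi} and \ref{s:general} give consequences.

\section{Preliminary facts}\label{s:prelim}

Let $B$ be a simply connected nilpotent Lie group. Its exponential map is a diffeomorphism, and its connected subgroups are the images of the subalgebras. They are therefore closed and simply connected, they are stable under intersection, and they contain all roots of their elements. The only compact subgroup of $B$ is the trivial one.

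An automorphism of $B$ is called \emph{unipotent} if its differential is. It suffices to check this on $B/[B,B]$, because the successive quotients of the lower central series are quotients of tensor powers of this vector space.

\begin{fact}[Malcev closure, {\cite[Proposition 2.5]{Ra}}]\label{malcev}
A closed subgroup $\Lambda\subset B$ is cocompact in the smallest connected subgroup of $B$ containing it.
\end{fact}

An automorphism of $B$ preserving $\Lambda$ clearly preserves its Malcev closure. We also need two remarks on proper actions on $X_\rho$.
\begin{itemize}
\item[(P1)] Let $\Lambda\subset N$ be closed subgroups of $G_\rho$, with $N=\Lambda D$ and $D$ compact. If $\Lambda$ acts properly, so does $N$. Indeed, for $C$ compact and $d\in D$, the condition $\lambda dC\cap C\ne\emptyset$ implies $\lambda(DC)\cap C\neq\emptyset$, which confines $\lambda$ to a compact set.
\item[(P2)] A closed subgroup of $\Heis$ that acts properly acts freely, since its stabilizers are compact.
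\end{itemize}

\section{Discrete subgroups}\label{s:discrete}

Nothing in this section is specific to the Heisenberg group. So let $H$ be any simply connected nilpotent Lie group, let $K\subset\Orth(n)$ be closed, and let $G=(\R\times K)\ltimes H$ be any semidirect product.

\medskip
\noindent\textbf{Notations.} The projections of $G$ to $\R\times K$, $\R$ and $K$ are $r$, $p$ and $p_K$. Let $H=H_1\supset H_2\supset\cdots$ be the lower central series, and fix norms on the vector spaces $H_j/H_{j+1}$. For $\Heis$ these are just $\Heis/Z$ and $Z$. Operator norms are written $\|\cdot\|$, and $\C^n$ has its Hermitian norm. Let $\Omega$ be the set of $a\in\R\times K$ such that
\[
\|p_K(a)-1\|<\tfrac12\qquad\text{and}\qquad \|a-1\|<\tfrac12\ \text{ on each }H_j/H_{j+1}.
\]
It is an open neighborhood of the identity.

\begin{theorem}\label{discrete}
Let $\Gamma\subset G$ be discrete. After passing to a finite index subgroup and conjugating by an element of $H$, the following holds for $S=\overline{r(\Gamma)}$.
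\begin{enumerate}
\item $S^\circ$ is central in $S$.
\item $\Gamma\subset S\ltimes U$, where $U\subset H$ is a connected $S$-invariant subgroup on which $S^\circ$ acts unipotently.
\end{enumerate}
\end{theorem}

The proof uses two lemmas on iterated commutators.

\begin{lemma}[Frobenius]\label{frob}
Let $k,l_0\in\Orth(n)$ satisfy $\|k-1\|<\frac12$ and $\|l_0-1\|<\frac12$, and put $l_{m+1}=[k,l_m]$. Then $l_m\to1$. If $l_m=1$ for some $m$, then $k$ commutes with $l_0$.
\end{lemma}

\begin{proof}
We have
\[
\|l_{m+1}-1\|=\|(k-1)(l_m-1)-(l_m-1)(k-1)\|\le 2\|k-1\|\,\|l_m-1\|.
\]
So $l_m\to1$, and $\|l_m-1\|<\frac12$ for all $m$.

For the second claim it suffices to show that $l_{m+2}=1$ implies $l_{m+1}=1$. If $k$ commutes with $l_{m+1}$, it commutes with $k'=l_mkl_m^{-1}$. Thus $\C^n$ has a basis of common unit eigenvectors. Let $v$ be one of them, with $kv=\lambda v$ and $k'v=\mu v$. Then $l_m^{-1}v$ is a $\mu$-eigenvector of $k$. It lies within $\frac12$ of $v$, so it is not orthogonal to $v$, and $\lambda=\mu$. Hence $k'=k$, that is, $l_{m+1}=1$.
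\end{proof}

\begin{lemma}\label{contract}
Let $\gamma,x_0\in G$ satisfy $r(\gamma)\in\Omega$ and $\|p_K(x_0)-1\|<\frac12$, and put $x_{m+1}=[\gamma,x_m]$. Then $x_m\to1$.
\end{lemma}

\begin{proof}
Since $p(x_m)=0$ for $m\geq1$, Lemma \ref{frob} gives $x_m\to1$ in $G/H_1$. Assume that $x_m\to1$ in $G/H_j$, and work in $G/H_{j+1}$. Write $x_m=y_mv_m$, with $y_m\to1$ and $v_m\in H_j/H_{j+1}$. Conjugation by $\gamma$ acts on this vector space as $a=r(\gamma)$. The identity
\[
[\gamma,y_mv_m]=[\gamma,y_m]\cdot y_m[\gamma,v_m]y_m^{-1}
\]
therefore gives
\[
v_{m+1}=\varepsilon_m+\Ad(y_m)(a-1)v_m,\qquad
\varepsilon_m:=y_{m+1}^{-1}[\gamma,y_m]\in H_j/H_{j+1}.
\]
Here $\varepsilon_m\to0$ and $\Ad(y_m)\to1$. For large $m$ we get $|v_{m+1}|\le|\varepsilon_m|+\frac12|v_m|$, so $v_m\to0$. Thus $x_m\to1$ in $G/H_{j+1}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
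\textsc{Step 1: choice of $\Gamma$ and $U$.} Call $x\in\Gamma$ a \emph{generator} if $\|p_K(x)-1\|<\frac12$. Elements in distinct cosets of the subgroup they generate have $K$-parts at distance at least $\frac12$. As $K$ is compact, this subgroup has finite index, and we replace $\Gamma$ by it.

Consider the connected $S$-invariant subgroups $U\subset H$ such that $S\ltimes U$ contains an $H$-conjugate of $\Gamma$. The group $H$ is one of them. Choose one of minimal dimension, and conjugate so that $\Gamma\subset S\ltimes U$. Conjugation by $H$ does not change images under $r$.

\smallskip
\textsc{Step 2: small elements are central.} Fix $\gamma\in\Gamma$ with $a:=r(\gamma)\in\Omega$. For a generator $x_0$, put $x_{m+1}=[\gamma,x_m]$. By Lemma \ref{contract} and the discreteness of $\Gamma$,
\begin{equation}\label{engel}
x_m=1\quad\text{for large }m.
\end{equation}
By Lemma \ref{frob}, $a$ commutes with $r(x_0)$. This holds for all generators, so $a$ is central in $S$.

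\smallskip
\textsc{Step 3: small elements are unipotent.} Let $U'\subset U$ be the preimage of the generalized eigenspace of $a$ in $U/[U,U]$ for the eigenvalue $1$. It is connected, and it is $S$-invariant by Step 2. The group $S\ltimes U$ acts affinely on the vector space $E=U/U'$, with $S$ acting linearly and $U$ by translations. The stabilizer of $0$ is $S\ltimes U'$. Since $a-1$ is invertible on $E$, the element $\gamma$ has exactly one fixed point $uU'\in E$.

Let $x_0$ be a generator. By Step 2, $x_1=[\gamma,x_0]$ lies in $U$, so it acts on $E$ as the translation by some vector $w$. Then $x_{m+1}$ acts as the translation by $(a-1)^mw$, and \eqref{engel} forces $w=0$. So $x_0$ commutes with $\gamma$ on $E$, and therefore fixes $uU'$.

Thus all of $\Gamma$ fixes $uU'$, which means that $u^{-1}\Gamma u\subset S\ltimes U'$. By minimality $U'=U$. Hence $a$ is unipotent on $U/[U,U]$, and so on $U$.

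\smallskip
\textsc{Step 4: conclusion.} The central elements of $S$ that act unipotently on $U$ form a closed subgroup. It contains $r(\Gamma)\cap\Omega$, which is dense in $S\cap\Omega$. So it is open in $S$, and contains $S^\circ$.
\end{proof}

\section{Standardness and semi-standardness}\label{s:standard}

We return to $G_\rho$. In this section $\Gamma\subset G_\rho$ is discrete and acts properly and cocompactly on $X_\rho$. Cocompactness gives $p(\Gamma)\neq0$.

\subsection{Existence of a hull}

\begin{proposition}\label{hull}
Some finite index subgroup $\Gamma'\subset\Gamma$ is a uniform lattice in a closed subgroup of the form
\begin{equation}\label{form}
N=c(T)\ltimes N_0 .
\end{equation}
Here $N_0\subset\Heis$ is connected, $T\subset\R$ is a closed subgroup, and $c:T\to G_\rho$ is a continuous homomorphism with $p(c(t))=t$. If $\Gamma$ is non-straight, then $T=\R$ and $N$ is nilpotent. If $\Gamma$ is straight, then $T\cong\Z$ and $c(T)\subset\Gamma'$.
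\end{proposition}

The $K$-part is removed by the following observation.

\begin{lemma}\label{rotation}
An element $k\in K$ that centralizes $\Gamma$ is trivial.
\end{lemma}

\begin{proof}
The normal subgroup $K\ltimes\Heis$ of $G_\rho$ acts on $\Heis/ZA^+\cong A^-=\R^n$ by Euclidean isometries, and $I$ fixes the origin. So
\[
f(g)=|(g^{-1}kg)\cdot0|,\qquad g\in G_\rho,
\]
defines a continuous function on the compact space $\Gamma\backslash G_\rho/I$. It is therefore bounded. For $y\in A^-$ we have $f(y)=|ky-y|$, and this is bounded only if $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hull}]
The statement is unaffected by conjugation and by passing to finite index, so we may assume that $\Gamma\subset S\ltimes U$ as in Theorem \ref{discrete}. An element of $S^\circ\cap K$ is central in $S$. Its action on $U$ is both semisimple and unipotent, hence trivial. It thus centralizes $\Gamma$, and Lemma \ref{rotation} gives
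\[
S^\circ\cap K=\{1\}.
\]
So $p$ is injective on $S^\circ$, and the compact group $S\cap K$ is discrete, hence finite. Also $p(S)=\overline{p(\Gamma)}$, because $K$ is compact. There are two cases.

\smallskip
\noindent\textbf{Case 1:} $S^\circ\neq\{1\}$. Then $p:S^\circ\to\R$ is an isomorphism. So $\Gamma$ is non-straight, and $S^\circ$ has finite index in $S=S^\circ(S\cap K)$. Therefore $\Gamma'=\Gamma\cap(S^\circ\ltimes U)$ has finite index in $\Gamma$. The closed subgroup $S^\circ\ltimes U$ is simply connected. It is nilpotent by Engel's theorem, since $S^\circ\cong\R$ acts unipotently on $U$. Let $N$ be the Malcev closure of $\Gamma'$ in it. Then $N_0:=N\cap\ker p=N\cap U$ is connected. Moreover $p(N)=\R$, so $N$ contains a one-parameter group $c$ with $p(c(t))=t$.

\smallskip
\noindent\textbf{Case 2:} $S^\circ=\{1\}$. Then $S=r(\Gamma)$ is discrete, and so is $p(\Gamma)$. Choose $\hat\gamma\in\Gamma$ such that $p(\hat\gamma)$ generates $p(\Gamma)$, and put $\Gamma_0=\Gamma\cap\Heis$. The subgroup $\Gamma'=\langle\hat\gamma\rangle\ltimes\Gamma_0$ has index $|S\cap K|$ in $\Gamma$. The Malcev closure $N_0$ of $\Gamma_0$ in $\Heis$ is normalized by $\hat\gamma$, and we take $N=\langle\hat\gamma\rangle\ltimes N_0$.
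\end{proof}

\subsection{Transitivity}

\begin{proposition}\label{trans}
Suppose that a group $N$ of the form \eqref{form} acts properly and cocompactly on $X_\rho$. Then $N_0$ contains $Z$ and acts simply transitively on every leaf.
\end{proposition}

\begin{proof}
After conjugating $N$, we may take the leaf to be $Y=p^{-1}(0)=\Heis/A^+$. Let $C$ be a compact set with $NC=X_\rho$. Any $y\in Y$ can be written $y=h\,c(t)\,x$ with $h\in N_0$ and $x\in C$. Then $t=-p(x)$ lies in the compact set $T\cap(-p(C))$. Hence $N_0$ acts cocompactly on $Y$.

Let $W$ be the image of $N_0$ in $A=\Heis/Z$. This linear subspace acts cocompactly by translations on $Z\backslash Y=A/A^+$, so $W+A^+=A$.

Suppose that $Z\not\subset N_0$. Then the connected group $N_0\cap Z$ is trivial, so $N_0$ is abelian and $W$ is isotropic. Thus $\dim W\le n$, and $A=W\oplus A^+$. It follows that $Z\times N_0$ acts simply transitively on $Y$. But then $N_0\backslash Y\cong Z$ is not compact, a contradiction.

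So $Z\subset N_0$, and $N_0A^+=\Heis$. The action on $Y$ is therefore transitive, and it is free by (P2).
\end{proof}

\subsection{Standardness of compact quotients}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Gamma'$ and $N=c(T)\ltimes N_0$ from Proposition \ref{hull}. The group $N$ acts cocompactly, and it acts properly by (P1). By Proposition \ref{trans}, $N_0$ contains $Z$ and acts simply transitively on every leaf.

(1) Here $N$ is connected and nilpotent, so the quotient is standard. The group $c(\R)$ permutes the leaves simply transitively, so $N$ acts simply transitively on $X_\rho$.

(2) Here $\Gamma'=\langle\hat\gamma\rangle\ltimes\Gamma_0$ has the stated form. Take $G_0=K\ltimes\Heis$. Then $p(\Gamma)$ is a lattice in $G_\rho/G_0=\R$. The group $\Gamma\cap G_0$ contains $\Gamma_0$ with finite index, and $\Gamma_0$ is a uniform lattice in $N_0$, which acts simply transitively on $G_0/I$. So the quotient is semi-standard.

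(3) Let $P$ be a connected subgroup that acts properly and contains a finite index subgroup of $\Gamma$. Properness implies that $P$ is closed. Replace $\hat\gamma$ by a positive power lying in $P$.

Let $N_1$ be the Malcev closure of $P\cap\Heis$. Every element of $\Gamma_0$ has a positive power in $P$, so $\Gamma_0\subset N_1$, and hence $N_0\subset N_1$. By (P1) and (P2), $N_1$ acts freely on the leaves, on which $N_0$ is already transitive. Thus $N_1=N_0$. In particular $P$ normalizes $N_0$.

The connected Lie subgroup $r(P)$ inherits a bi-invariant Riemannian metric from $\R\times K$, so its exponential map is onto. Choose $\xi\in\mathrm{Lie}(P)$ with $r(\exp\xi)=r(\hat\gamma)$. Then $p(\exp\xi)\ne0$, and
\[
\hat\gamma\in\exp(\xi)\,(P\cap\Heis)\subset\exp(\xi)\,N_0 .
\]
So the closed connected group $\exp(\R\xi)\ltimes N_0$ contains $\Gamma'$. As in (1), it acts simply transitively on $X_\rho$. Since $\Gamma'\backslash X_\rho$ is compact, it is a syndetic hull of $\Gamma'$.
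\end{proof}

\section{Equicontinuity of the parallel flow}\label{s:equi}

The link between the geometry and the group theory is the following fact. It combines the completeness theorem of Leistner and Schliebner \cite{LS} with the description of the isometry group; see \cite[Sections 3 and 7]{HKMZ}. It was not used above.

\begin{fact}
Let $M$ be a compact locally homogeneous plane wave, with parallel lightlike field $V$. Its universal cover is some $X_\rho$, its deck group virtually lies in $G_\rho$, and the lift of $V$ generates the action of $Z$.
\end{fact}

If $M$ is flat, $G_\rho$ is here the identity component of the stabilizer of $V$ in the Poincar\'e group.

\begin{proof}[Proof of Corollary \ref{equi}]
By Section \ref{s:standard}, a finite index subgroup $\Gamma'$ of the deck group $\Gamma$ lies in a closed group $N\supset Z$ acting properly on $X_\rho$. A proper smooth action of a Lie group preserves a Riemannian metric \cite{Pa}. Let $h$ be such a metric for $N$. Deck transformations commute with the flow of $V$. So the finite sum $\sum_{\gamma\in\Gamma'\backslash\Gamma}\gamma^*h$ is invariant under $\Gamma$ and under the flow, and it descends to $M$.
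\end{proof}

\section{On syndetic hulls in more general groups}\label{s:general}

Theorem \ref{discrete} also yields the nilpotent hulls of \cite[Proposition 5.4 and Section 8]{HKMZ}, with no need for a dilation of $H$.

\begin{cor}
Let $G=(\R\times K)\ltimes H$ be as in Section \ref{s:discrete}, and let $\Gamma\subset G$ be discrete. If $p(\Gamma)$ is dense or trivial, then $\Gamma$ virtually has a nilpotent syndetic hull. In particular, this always applies to $\Gamma\cap(K\ltimes H)$.
\end{cor}

\begin{proof}
Assume that $\Gamma\subset S\ltimes U$ as in Theorem \ref{discrete}. The group $p(S)$ is $\R$ or $0$, and $S$ has countably many components, so $p(S^\circ)=p(S)$. Thus $S=S^\circ(S\cap K)$ has finitely many components, and we may assume that $\Gamma$ lies in $B=S^\circ\ltimes U$. This group is closed and connected, and it is nilpotent by Engel's theorem.

Take the Malcev closure of the preimage of $\Gamma$ in the universal cover of $B$. It contains the kernel of the covering. Its image in $B$ is therefore closed, and is a syndetic hull of $\Gamma$.
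\end{proof}

\end{document}
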